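# POLYNOMIAL CONDITIONAL MOMENTS AND DIMENSION REDUCTION FOR LOG-CONCAVE PREDICTORS

Claude

*Autonomous unpublished manuscript*

The central solution space method replaces the linearity condition of inverse regression by the assumption that $E(X|\beta^TX)$ is a polynomial. For an unbounded nonelliptical predictor, this assumption cannot hold exactly in every direction. We prove that it nevertheless holds, to any polynomial order of accuracy, for every log-concave predictor and most $p\times d$ matrices $\beta$, as long as $d\le p^{1-\varepsilon}$. A model of degree $\ell$ is asymptotically correct for $d=o(p^{\ell/(\ell+1)})$, and each of these thresholds is sharp. The same error bound holds for the conditional variance and for the log-density of $\beta^TX$. As a consequence, an iterated central solution space estimator attains the normal-theory rate of sliced inverse regression. It needs no smoothing over the predictors and no smoothness of the regression, and $d$ may grow as a power of $p$.

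*Key words and phrases.* Central solution space, cumulant tensors, inverse regression, log-concave distribution, Poincaré inequality, random projection.

**1. Introduction.** Let $X$ be a $p$-dimensional predictor and $Y$ a response. Sufficient dimension reduction looks for a $p\times d$ matrix $\beta$ such that $Y\perp\!\!\!\perp X\mid\beta^TX$. Sliced Inverse Regression (SIR) [Li (1991)] estimates the span of $\beta$ at a parametric rate without modeling $Y|X$, provided that $E(X|\beta^TX)$ is linear. Second-order methods [Cook and Weisberg (1991)] also need $\operatorname{Var}(X|\beta^TX)$ to be constant. Linearity in all directions forces $X$ to be elliptical [Eaton (1986)].

Li and Dong (2009) proposed to work instead with the equation
$$E(X|Y)=E[E(X|\beta^TX)|Y],\tag{1}$$
which is valid for any distribution of $X$, and to fit the inner expectation by a polynomial. Dong and Li (2010) extended the idea to second moments. These central solution space (CSS) methods keep the parametric character of SIR, but their theory assumes that the working model is correct. Ma and Zhu (2012) removed that assumption by kernel smoothing in $d$ dimensions, which brings back smoothness conditions and a curse of dimensionality in $d$. This leaves a basic question: is a polynomial model actually true for a large class of nonelliptical predictors, and if so, of what degree?

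Existing results on typical projections concern the lowest degrees. Hall and Li (1993) showed that $E(X|\beta^TX)$ is nearly linear for most directions when $p$ is large, and Leeb (2013) treated the conditional variance. Steinberger and Leeb (2018) gave bounds under moment conditions, which vanish when $d=o(\log p)$. For log-concave $X$, Klartag (2007) proved that most marginals of dimension up to a small power of $p$ are nearly normal; for the optimal rate in dimension one, see Hu (2026) and Klartag (2026). Such results justify SIR up to a bias that does not shrink with the sample size. They do not say whether a higher degree removes that bias.

In this paper we answer the question at every degree for log-concave predictors. This class contains skewed and dependent distributions, including the uniform distribution on any convex body. For a uniformly distributed $\beta$, the mean squared error of the best polynomial of degree $\ell$ is at most a constant times
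$$\frac{d^{\ell+1}}{p^{\ell}}+\Big(\frac dp\Big)^{\lceil(\ell+1)/2\rceil},$$
and the first term cannot be improved. Thus quadratic models are valid up to $d=o(p^{2/3})$, cubic models up to $d=o(p^{3/4})$, and so on. For $d\le p^{1-\varepsilon}$, a fixed degree achieves any prescribed accuracy $p^{-K}$. A comparable sequence of transitions was found for Wishart matrices by Chételat and Wells (2019).

The proof bounds derivatives of the conditional moments and then applies a Poincaré inequality repeatedly. The main point is that a derivative involves only a few of the $d$ directions, so we may condition on all the others. Several ingredients come from earlier work. The calculation with two independent copies of $X$ appears in Hall and Li (1993) and Reeves (2017). Revealing one measurement at a time follows Reeves and Pfister (2019), and is a discrete relative of the localization of Eldan (2013). Iterated Poincaré inequalities are used by Bobkov, Götze and Sambale (2019). We also rely on the recently proved Kannan–Lovász–Simonovits conjecture [Bizeul, Klartag and Lehec (2026), Balasubramanian and Kasiviswanathan (2026)].

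Section 2 states the main theorem. Section 3 develops an expansion for a fixed number of directions, and Section 4 passes to growing $d$. Section 5 proves sharpness, and Section 6 treats estimation. Two longer calculations are in the Appendix.

**2. Polynomial conditional moments: The principle.** Since $\beta$ is unknown, one would like the working model to hold in all directions. For unbounded predictors, this exact requirement gains nothing over linearity.

PROPOSITION 2.1. *Suppose that $X$ has mean $0$, nonsingular covariance, moments of all orders and unbounded support. If $E(X|\theta^TX)$ is a polynomial in $\theta^TX$ for every unit vector $\theta$, then $X$ is elliptical.*

PROOF. Let $r_n=\|\,|X|\,\|_{L^n}$, so that $r_n\to\infty$. Let $e_n$ maximize the norm $\theta\mapsto\|\theta^TX\|_{L^n}$ on the unit sphere. The maximum is at least $r_n/p$, and the supporting functional at $e_n$ gives $\|\theta^TX\|_{L^n}\ge|\theta^Te_n|r_n/p$. Pass to a subsequence along which $e_n\to e$.

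Suppose that $\theta^Te\ne0$ and that the polynomial has degree at least 2. Jensen's inequality gives, along the subsequence,
$$r_n\ge\|\,|E(X|\theta^TX)|\,\|_{L^n}\ge c\|\theta^TX\|_{L^n}^2-C\ge c'r_n^2-C,$$
which is impossible. So linearity holds whenever $\theta^Te\neq0$. With $\Sigma=\operatorname{Var}(X)$, linearity is equivalent to
$$E[(X-\Sigma\theta\theta^TX/\theta^T\Sigma\theta)e^{it\theta^TX}]=0\quad\text{for all }t.$$
This is a closed condition on $\theta$, so it holds for all $\theta$, and Eaton (1986) applies. $\square$

We therefore treat the model as an approximation. Assume that $X$ is log-concave and *isotropic*, that is, $EX=0$ and $\operatorname{Var}(X)=I_p$. Let $\beta$ have $d$ orthonormal columns, and put $P_\beta=\beta\beta^T$ and $Q_\beta=I_p-P_\beta$. Let $f$ be the density of $U=\beta^TX$, and define
$$\Psi_0(u)=\log f(u),\qquad\Psi_1(u)=E(X|U=u),\qquad\Psi_2(u)=\operatorname{Var}(X|U=u).$$
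We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_{\rm op}$ for the operator norm.

DEFINITION 2.1. For $r=0,1,2$, the *model error of degree $\ell$* is
$$\Delta_{r,\ell}(\beta)=\inf_PE\{\|\Psi_r(U)-P(U)\|^2\mid\beta\},$$
where $P$ ranges over polynomials of degree at most $\ell$ with scalar, vector or matrix coefficients, respectively.

The cases $\ell=2-r$ measure departures from normality, linearity and constant variance. The CSS methods use higher degrees.

THEOREM 2.1. *Let $\varepsilon>0$, $r\in\{0,1,2\}$ and $\ell\ge2-r$. Let $X$ be isotropic and log-concave, let $d\le p^{1-\varepsilon}$, and let $\beta$ be uniformly distributed and independent of $X$. Then*
$$E\Delta_{r,\ell}(\beta)\le C\{p(d/p)^{\ell+1}+(d/p)^{\lceil(\ell+1)/2\rceil}\},\tag{2}$$
*where $C$ depends only on $\ell$ and $\varepsilon$.*

The quantity $\Delta_{1,\ell}$ does not involve $Y$, so it controls all responses at once. Indeed, let $P$ be the optimal polynomial. If $Y\perp\!\!\!\perp X\mid\beta^TX$, then (1) and Jensen's inequality give
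$$E\|E\{X-P(\beta^TX)\mid Y\}\|^2\le\Delta_{1,\ell}(\beta).$$
The left side is the population CSS objective at the true $\beta$.

**3. A general expansion for conditional moments.** We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on fixed parameters such as degrees, moment orders and $\varepsilon$. We may assume that $p$ is large. Marginals, conditional distributions and convolutions of log-concave distributions are log-concave. We also use the following results.

* (F1) If $V$ is log-concave, then $\operatorname{Var}F(V)\le C\|\operatorname{Var}(V)\|_{\rm op}E\|\nabla F(V)\|^2$ with an absolute constant $C$ [Bizeul, Klartag and Lehec (2026)].
* (F2) The $L^q$ norms, $q\ge1$, of a polynomial in a log-concave vector are equivalent, with constants depending only on $q$ and the degree [Carbery and Wright (2001)]. Applying this to $\|P\|^2$ covers tensor-valued polynomials.
* (F3) An isotropic log-concave density $f$ on $\mathbb R^k$ satisfies $\sup f\le2^{8k}k^{k/2}$ and $\inf_{|x|\le1/9}f(x)\ge e^{-Ck}\sup f$ [Lovász and Vempala (2007), Theorem 5.14].
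* (F4) For symmetric $p\times p$ matrices $T_i$ and independent standard normal $z_i$, we have $P(\|\sum z_iT_i\|_{\rm op}\ge t)\le2p\exp\{-t^2/(2\|\sum T_i^2\|_{\rm op})\}$ [Tropp (2012)].
* (F5) For matrix martingale differences $D_k$ and $q\ge2$, we have $|||\sum D_k|||^2\le(q-1)\sum|||D_k|||^2$, where $|||D|||=(E\operatorname{tr}|D|^q)^{1/q}$ [Ricard and Xu (2016)].

3.1. *Cumulant tensors.* Call a $p\times p$ covariance matrix $\Sigma$ *regular* if $\|\Sigma\|_{\rm op}\le2$ and $\operatorname{tr}\Sigma\ge p/2$. It may be singular. Throughout Section 3, $X$ is centered and log-concave with regular covariance $\Sigma$.

Let $\kappa_n$ be its $n$th cumulant tensor. Define the Appell polynomials $A_n$ by
$$\frac{e^{t^Tx}}{Ee^{t^TX}}=\sum_n\frac{\langle t^{\otimes n},A_n(x)\rangle}{n!}.$$
These polynomials also figure in Balasubramanian and Kasiviswanathan (2026). Comparing coefficients gives $EA_n(X)=0$ for $n\ge1$, $E\{X\otimes A_n(X)\}=\kappa_{n+1}$, and
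$$E\{A_a(X)\otimes A_b(X)\}=\sum_\pi\bigotimes_{J\in\pi}\kappa_{|J|}.\tag{3}$$
The sum runs over partitions of the $a+b$ indices in which every block meets both the first $a$ indices and the last $b$.

LEMMA 3.1. *We have $E\langle S,A_n(X)\rangle^2\lesssim\|S\|^2$ for every tensor $S$. For $a,b\ge1$, the tensor $\kappa_{a+b}$, viewed as a $p^a\times p^b$ matrix, has operator norm $\lesssim1$. In particular, $\|\kappa_n\|^2\lesssim p$.*

PROOF. We may take $S$ symmetric. The $i$th partial derivative of $\langle S,A_n\rangle$ is $n\langle S(e_i,\cdot),A_{n-1}\rangle$, so the first claim follows from (F1) by induction. Hence the left side of (3) has bounded operator norm. Every term on the right other than $\kappa_{a+b}$ is a tensor product of matrices of the same kind and of lower order. Induction on $a+b$ gives the second claim, and $a=1$ gives the third. $\square$

Fix $s\ge1$. Let $\Gamma$ be a $p\times s$ matrix of independent $N(0,1/\operatorname{tr}\Sigma)$ entries, independent of $X$, and put $W=\Gamma^TX$. Denote the $r$th derivative at $z=0$ of
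$$\log E\{\exp(y^TW+z^TX)\mid\Gamma\}-|y|^2/2$$
by
$$\Lambda_r(y)=\sum_\gamma\kappa_{r,\gamma}\,y^\gamma/\gamma!,$$
where $\gamma\in\mathbb N^s$. Thus $\kappa_{r,\gamma}$ is $\kappa_{r+|\gamma|}$ contracted $\gamma_i$ times with the $i$th column of $\Gamma$, for each $i$. The one exception is that $1$ is subtracted when $r=0$ and $\gamma=2e_i$. The only nonzero constant term is $\kappa_{2,0}=\Sigma$. Put
$$\omega(\gamma)=\sum_i\lceil\gamma_i/2\rceil,\qquad c(\gamma)=\min\{|\gamma|-1,\omega(\gamma)\}.$$

LEMMA 3.2. *For $\gamma\neq0$ and each $q$, the $L^q$ norm of $\|\kappa_{r,\gamma}\|$ is $\lesssim p^{-c(\gamma)/2}$. The $L^q$ norm of $\|\kappa_{2,e_1}\|_{\rm op}$ is $\lesssim(\log p/p)^{1/2}$.*

PROOF. By (F2), take $q=2$ in the first claim. Let $n=r+|\gamma|$. Expanding each column of $\Gamma$ in Hermite polynomials gives
$$E\|\kappa_{r,\gamma}\|^2\lesssim p^{-|\gamma|}\sum_{k=0}^{|\gamma|-\omega(\gamma)}\|\kappa_n(I_p^{\otimes k},\cdot)\|^2.$$
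In the exceptional case, the term $k=1$ is canceled by the subtracted $1$. The term $k=0$ is $\lesssim p$.

Since $\|I_p^{\otimes k}\|^2=p^k$, Lemma 3.1 bounds each remaining term by $Cp^k$. For this, split the indices as $(2k,n-2k)$ if $2k<n$, and as $(2,n-2)$ if $2k=n\ge4$. The total is $\lesssim p^{1-|\gamma|}+p^{-\omega(\gamma)}$.

For the second claim, let $T_i=\kappa_3(e_i,\cdot,\cdot)$. For a unit vector $v$ we have $v^T(\sum T_i^2)v=\|\kappa_3(v,\cdot,\cdot)\|^2\lesssim1$. Now apply (F4). $\square$

3.2. *Conditioning on a few directions.* Given $\Gamma$, let $F_r$ be the density of the measure $E\{X^{\otimes r}I(W\in dw)|\Gamma\}$. Let $\varphi$ be the standard normal density on $\mathbb R^s$, and let $\mathrm{He}_\gamma$ be the Hermite polynomials. Put
$$P_r(w)=\sum_{|\gamma|<K}E\{X^{\otimes r}\mathrm{He}_\gamma(W)|\Gamma\}\,\mathrm{He}_\gamma(w)/\gamma!.$$
The next lemma is proved in the Appendix.

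LEMMA 3.3. *For fixed $j$ and $K$ and for $r=0,1,2$, the function $F_r$ is almost surely of class $C^j$, and*
$$E\sup_{w,\,|\alpha|\le j}\|\partial^\alpha(F_r-\varphi P_r)(w)\|^2\lesssim p^{2-K/2}.$$

In this subsection, $\Psi_0$, $\Psi_1$ and $\Psi_2$ refer to conditioning on $W$.

PROPOSITION 3.1. *Fix $j$, $M$ and $q$.*

1. *There is an event $\mathcal E$ with $P(\mathcal E^c)\lesssim p^{-M}$ such that, if $|\alpha|=j\ge3-r$, then*
$$E\{\|\partial^\alpha\Psi_r(W)\|^2I(\mathcal E)\}\lesssim p^{-c(\alpha)}.$$
2. *If $s=1$, the $L^q$ norm of $\|\Psi_1(W)\|$ is $\lesssim1$, and that of $\|\Psi_2(W)-E\{\Psi_2(W)|\Gamma\}\|_{\rm op}$ is $\lesssim(\log p/p)^{1/2}$.*

PROOF. We first replace each $\Psi_r$ by a polynomial, and then estimate its derivatives.

Let $y=w+iZ$ with $Z\sim N(0,I_s)$, so that $E_Zy^\gamma=\mathrm{He}_\gamma(w)$. Evaluate each $\Lambda_r$ at $ty$, and consider the formal series in $t$
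$$E_Ze^{\Lambda_0},\qquad E_Z(\Lambda_1e^{\Lambda_0}),\qquad E_Z\{(\Lambda_2+\Lambda_1\Lambda_1^T)e^{\Lambda_0}\}.$$
Let $P_0(w;t)$, $P_1(w;t)$ and $P_2(w;t)$ collect their terms of degree less than $K$. The generating function of the Hermite polynomials gives $P_r(w;1)=P_r(w)$.

Up to degree $K-1$ in $t$, the three functions
$$\log P_0,\qquad P_1/P_0,\qquad P_2/P_0-P_1P_1^T/P_0^2\tag{4}$$
agree, respectively, with
$$\sum_{n\ge1}\frac{\operatorname{cum}(\Lambda_0^{[n]})}{n!},\qquad\sum_{n\ge0}\frac{\operatorname{cum}(\Lambda_1,\Lambda_0^{[n]})}{n!},\qquad\sum_{n\ge0}\frac{\operatorname{cum}(\Lambda_2,\Lambda_0^{[n]})+\operatorname{cum}(\Lambda_1,\Lambda_1^T,\Lambda_0^{[n]})}{n!}.\tag{5}$$
Here $\operatorname{cum}$ is the joint cumulant with respect to $Z$, and $[n]$ indicates $n$ repetitions. This is the usual cumulant expansion of a logarithm and of its first two derivatives. Let $L_r(w)$ be the series in (5), truncated to degree less than $K$ and evaluated at $t=1$.

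Let $\mathcal E$ be the event on which all of the following hold:

* the suprema in Lemma 3.3 are at most $p^{-K/4}$;
* $|W|^2\le(K/16)\log p$;
* $\|\kappa_{r,\gamma}\|\le p^{r/4-|\gamma|/5}$ for $0<|\gamma|<K$ and $r\le2$.

The first condition fails with probability $\lesssim p^{2-K/4}$. Given $X$, the vector $W$ is normal with variance $|X|^2/\operatorname{tr}\Sigma$. By (F1) and (F2), this variance exceeds 2 with probability smaller than any power of $p$. So the second condition fails with probability $\lesssim p^{-K/128}$. Lemma 3.2 bounds all $L^q$ norms of $\|\kappa_{r,\gamma}\|$ by $Cp^{r/4-|\gamma|/4}$, which handles the third. Thus $P(\mathcal E^c)\lesssim p^{-M}$ when $K$ is large.

On $\mathcal E$, for complex $w$ within distance 1 of $W$, the coefficient of $t^n$ in $P_r(w;t)$ is $\lesssim p^{r/4-n/6}$. Also $P_0(w;0)=1$. The functions in (4) are therefore analytic and $\lesssim p^{1/2}$ for $|t|\le cp^{1/6}$. By Cauchy's estimates in $t$ and $w$, their derivatives at $(W,1)$ differ from those of $L_r$ by $O(p^{1/2-K/6})$.

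On $\mathcal E$ we also have $1/\varphi(W)\lesssim p^{K/32}$. Hence the derivatives of $F_r/\varphi-P_r$ at $W$, up to order $j$, are $O(p^{-K/16})$. Substituting $F_r/\varphi$ for $P_r$ in (4) yields $\Psi_0-\log\varphi$, $\Psi_1$ and $\Psi_2$. For large $K$ we conclude that, on $\mathcal E$,
$$\|\partial^\alpha(\Psi_r-L_r)(W)\|\le p^{-j},\qquad|\alpha|\le j,\tag{6}$$
where $\Psi_0$ is read as $\Psi_0-\log\varphi$. The term $\log\varphi$ has no derivatives of order 3 or more.

Now consider $\partial^\alpha L_r$. By multilinearity it is a finite sum of constant multiples of
$$\kappa_{r_1,\gamma^1}\otimes\cdots\otimes\kappa_{r_m,\gamma^m}\;\operatorname{cum}(y^{\gamma^1-\alpha^1},\ldots,y^{\gamma^m-\alpha^m}),$$
where $\sum_k\alpha^k=\alpha$ and $\gamma^k\ge\alpha^k$. The cumulant is a fixed polynomial in $w$, so at $w=W$ all its moments are bounded.

If $m=1$, then $c(\gamma^1)\ge c(\alpha)$. If $m\ge2$, the cumulant vanishes whenever an argument is constant. In a nonzero term, therefore, $|\gamma^k|\ge|\alpha^k|+1$ for every $k$, and so $c(\gamma^k)\ge\omega(\alpha^k)$. Since $\omega$ is subadditive,
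$$\sum_kc(\gamma^k)\ge\omega(\alpha)\ge c(\alpha).$$
Lemma 3.2, Hölder's inequality and (6) prove part 1.

For part 2, note that coefficients with $|\gamma|\ge2$ are $O(p^{-1/2})$ in every $L^q$, and that $\Lambda_0$ has no other coefficients. With $v=\Sigma\Gamma$, formula (5) gives
$$L_1(W)=vW+O(p^{-1/2}),\qquad L_2(W)=\Sigma-vv^T+\kappa_{2,1}W+O(p^{-1/2}),$$
with errors in Euclidean norm and in every $L^q$. The same formulas hold for $\Psi_1$ and $\Psi_2$. On $\mathcal E$ this follows from (6). On $\mathcal E^c$ use Hölder's inequality with $M$ large, since all the quantities have $L^{2q}$ norm $\lesssim p$. Centering given $\Gamma$ removes $\Sigma-vv^T$, and Lemma 3.2 completes the proof. $\square$

**4. Extension to growing dimension.** Let $G$ be a $p\times d$ matrix of independent $N(0,1/p)$ entries, with columns $G_k$. Its column space is uniformly distributed and independent of its singular values. For $d\le p^{1-\varepsilon}$ and $p$ large, the event $\mathcal G$ that all singular values lie in $[1/2,2]$ has probability at least $1-2e^{-cp}$.

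4.1. *Conditional covariances remain regular.* Let $\mathcal F_k$ be generated by $G_i$ and $G_i^TX$ for $i\le k$, and let $\Sigma_k=\operatorname{Var}(X|\mathcal F_k)$.

PROPOSITION 4.1. *Let $X$ be log-concave with covariance $aI_p$, where $1\le a\le3/2$, and let $d\le p^{1-\varepsilon}$. For every $M$, the probability that some $\Sigma_k$ with $k\le d$ is not regular is $\lesssim p^{-M}$.*

PROOF. The law of total variance gives $\Sigma_k=\Sigma_{k-1}-C_k+D_k$, where
$$C_k=\operatorname{Var}\{E(X|\mathcal F_k)\mid\mathcal F_{k-1},G_k\},\qquad D_k=\Sigma_k-E(\Sigma_k|\mathcal F_{k-1},G_k).$$
Let $N$ be the first index at which regularity fails. Replace $C_k$ and $D_k$ by $0$ for $k>N$.

For $k\le N$, part 2 of Proposition 3.1 applies to the centered conditional distribution given $\mathcal F_{k-1}$. Thus, in every $L^q$, we have $\operatorname{tr}C_k\lesssim1$ and $\|D_k\|_{\rm op}\lesssim(\log p/p)^{1/2}$. By (F5), for $q\ge8/\varepsilon$ and $k\le d$,
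$$\Big|\!\Big|\!\Big|\sum_{i\le k}D_i\Big|\!\Big|\!\Big|^2\lesssim dp^{2/q-1}\log p\lesssim p^{-\varepsilon/2}.$$
Take $q$ large and use Markov's inequality. Outside an event of probability $\lesssim p^{-M}$, all these partial sums have operator norm at most $1/4$, and $\sum_k\operatorname{tr}C_k\le p/4$.

Because $C_k$ is positive semidefinite, it follows that $\|\Sigma_k\|_{\rm op}\le7/4$ and $\operatorname{tr}\Sigma_k\ge p/2$ for $k\le\min(N,d)$. Hence $N>d$. $\square$

4.2. *Proof of Theorem 2.1.* Put $j=\ell+1$. For a tuple $(i_1,\ldots,i_j)\in\{1,\ldots,d\}^j$, let $\alpha$ list the multiplicities of its distinct entries. If all entries are distinct, then $c(\alpha)=j-1$. Otherwise $c(\alpha)=\omega(\alpha)\ge\lceil j/2\rceil$, and the tuple has at most $\omega(\alpha)$ distinct entries. Therefore
$$\sum_{i_1,\ldots,i_j}p^{-c(\alpha)}\lesssim p(d/p)^j+(d/p)^{\lceil j/2\rceil}.\tag{7}$$

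We first prove (2) for the slightly smoothed vector $\tilde X=X+\sigma Z$. Here $Z\sim N(0,I_p)$ is independent of everything else and $\sigma=p^{-L}$, with $L\ge1$ to be chosen below. The model error depends only on the column space, so we may define $\tilde\Psi_r$ by conditioning on $\tilde U=G^T\tilde X$.

On $\mathcal G$, the conditional distributions of $X$ given $\tilde U=u$ form an exponential family in $u$. Its sufficient statistic $\zeta=\sigma^{-2}(G^TG)^{-1}G^TX$ satisfies $|\zeta|\le2\sigma^{-2}|X|$. If $Q$ is the projection onto the orthogonal complement of the columns of $G$, then
$$\tilde X=QX+\sigma QZ+G(G^TG)^{-1}\tilde U,$$
and $QZ$ is independent of $(X,\tilde U)$. Hence $\tilde\Psi_r$ is smooth. Apart from polynomials of degree at most $2-r$, its derivatives are conditional joint cumulants of $QX$ and $\zeta$. They have all moments, and
$$E\{\|\nabla^j\tilde\Psi_r(\tilde U)\|^4I(\mathcal G)\}\lesssim p^{C_1},\tag{8}$$
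where $C_1$ depends only on $j$ and $L$.

Given $G\in\mathcal G$, choose a polynomial $P$ of degree at most $\ell$ such that $E\nabla^k(\tilde\Psi_r-P)(\tilde U)=0$ for $k=0,\ldots,\ell$. This is possible because the equations are triangular. Applying (F1) $j$ times to the distribution of $\tilde U$ gives
$$\tilde\Delta_{r,\ell}\lesssim E\{\|\nabla^j\tilde\Psi_r(\tilde U)\|^2\mid G\}.\tag{9}$$

Consider one entry of $\nabla^j\tilde\Psi_r$, involving $s\le j$ distinct coordinates with multiplicities $\alpha$. Condition on the other $d-s$ columns of $G$ and on the corresponding coordinates of $\tilde U$. The conditional distribution of $\tilde X$ is log-concave. By exchangeability and Proposition 4.1, its covariance $\Sigma$ is regular except with probability $\lesssim p^{-M}$.

The remaining $s$ columns are independent of the conditioning variables. After a shift and multiplication by $(p/\operatorname{tr}\Sigma)^{1/2}$, the remaining coordinates of $\tilde U$ are the vector $W$ of Section 3. This factor lies in $[2^{-1/2},2^{1/2}]$. The conditional and joint log-densities have the same derivatives in these coordinates. Part 1 of Proposition 3.1, with (8) on the exceptional events, now gives
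$$E\{\|\partial^\alpha\tilde\Psi_r(\tilde U)\|^2I(\mathcal G)\}\lesssim p^{-c(\alpha)}+p^{(C_1-M)/2}.$$
Take $M=C_1+2j$, and combine this with (7) and (9). Since $\tilde\Delta_{r,\ell}$ is independent of $\mathcal G$, we obtain (2) for $\tilde X$.

It remains to remove the smoothing. Let $f_X$ be the density of $X$. For $|b|\le t/9$ and $0<t\le1/2$, log-concavity and (F3) give
$$f_X((1-t)x+b)\ge f_X(x)^{1-t}f_X(b/t)^t\ge e^{-Cpt}f_X(x).$$
So $(X-b)/(1-t)$ is within $Cpt$ of $X$ in total variation. Comparing with the case $b=0$ shows that $X-b$ is within $Cp|b|$ of $X$. The distance between $X$ and $\tilde X$ is therefore at most $\tau=Cp^{3/2}\sigma$.

Fix $\beta$. Let $F_k$ be the density of $E\{X^{\otimes k}I(\beta^TX\in du)\}$, so that $F_0=f$. Define $\tilde F_k$ and $\tilde\Psi_r$ in the same way from $\tilde X$ and $\beta$. The Cauchy–Schwarz inequality gives $\int\|F_k-\tilde F_k\|\lesssim p\tau^{1/2}$ for $k\le2$. Put
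$$\Omega=\{u:\ \|F_k-\tilde F_k\|\le\tau^{1/4}f\ \text{ and }\ \|F_k\|\le\tau^{-1/16}f\ \text{ for }k=0,1,2\}.$$
By Markov's inequality, $P(U\notin\Omega)\lesssim p\tau^{1/16}$. On $\Omega$ we have $f\le2\tilde F_0$ and $\|\Psi_r-\tilde\Psi_r\|\lesssim\tau^{1/8}$.

Both $\Psi_r$ and $\tilde\Psi_r$ have $L^4$ norm $\lesssim p^2$ under their own distributions. For $r=1,2$ this follows from Jensen's inequality. For $r=0$ it follows from (F3) and the bound $P\{f(U)\le e^{-t}\varphi(U)\}\le e^{-t}$.

Let $P$ be the optimal polynomial for $\tilde X$. Then $P(\|P(U)\|>tp^2)\le\tau+C/t^2$. By (F2) and the Paley–Zygmund inequality, $P(U)$ also has $L^4$ norm $\lesssim p^2$. Splitting according to whether $U\in\Omega$, we get
$$\Delta_{r,\ell}\le E\|\Psi_r(U)-P(U)\|^2\lesssim\tilde\Delta_{r,\ell}+\tau^{1/4}+p^4(p\tau^{1/16})^{1/2}.$$
Choose $L$, depending only on $j$, so that the last two terms are $O(p^{-j})$. This proves (2) for large $p$. For bounded $p$, it follows from $\Delta_{r,\ell}\lesssim p^4$. $\square$

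**5. Sharpness of the thresholds.** At each degree, independent coordinates already attain the first term in (2).

THEOREM 5.1. *For every $\ell\ge1$ there are constants $c>0$ and $d_0$ and a log-concave density on $\mathbb R$ with the following property. If $X$ has independent coordinates with this density, then $X$ is isotropic and*
$$E\Delta_{1,\ell}(\beta)\ge c\,p(d/p)^{\ell+1}\qquad\text{for }d_0\le d\le p/4.$$

PROOF. Let $j=\ell+1$, and let $\psi$ be smooth and compactly supported with $\int\psi\ne0$. For small $a>0$, the function $\varphi+a\psi^{(j+1)}$ is a log-concave density. Its moments up to order $j$ are those of $N(0,1)$, and its cumulant $\kappa$ of order $j+1$ is nonzero.

Because these moments match, $Q_\beta X$ is orthogonal to every polynomial in $U$ of degree at most $\ell$. Hence $\Delta_{1,\ell}=E\{\|E(Q_\beta X|U)\|^2\mid\beta\}$. The Appell polynomials of $U$ are $(\beta^T)^{\otimes j}A_j(X)$. Write $P_{ik}$ and $Q_{ik}$ for the entries of $P_\beta$ and $Q_\beta$. Lemma 3.1 and duality give
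$$\Delta_{1,\ell}\gtrsim\|E\{Q_\beta X\otimes(\beta^T)^{\otimes j}A_j(X)\mid\beta\}\|^2=\kappa^2\sum_{i,k}Q_{ik}P_{ik}^j.$$

The variable $P_{11}$ is $\mathrm{Beta}(d/2,(p-d)/2)$. For $p\ge4j$, the diagonal terms therefore have total expectation
$$p\,E(P_{11}^j)\frac{p-d}{p+2j}\ge\frac p2(d/p)^j.$$
Given $P_{11}$, the entry $P_{12}$ is $\{P_{11}(1-P_{11})\}^{1/2}$ times a coordinate of a uniform unit vector in $\mathbb R^{p-1}$. So the other terms contribute at most
$$Cp^2(d/p^2)^{(j+1)/2}=Cp(d/p)^jd^{(1-j)/2}.$$
Since $j\ge2$, it suffices to take $d_0$ large. $\square$

Theorems 2.1 and 5.1 together determine the range of validity of each CSS model.

COROLLARY 5.1. *Fix $\ell\ge1$, and let $p\to\infty$ with $d\le p/4$. Then $E\Delta_{1,\ell}(\beta)\to0$ uniformly over isotropic log-concave predictors if and only if $d=o(p^{\ell/(\ell+1)})$.*

We make no claim of sharpness for the second term in (2), which tends to $0$ throughout the range of Theorem 2.1.

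**6. Estimation of the central space.** Let $g=g(Y)\in\mathbb R^h$ satisfy $E(gg^T)\le I_h$ and $|g|^2\le h$. For example, given $h$ slices of probability at most $2/h$ each, take the slice indicators multiplied by $(h/2)^{1/2}$. Put $H=E(Xg^T)$, and let $\lambda$ be the smallest eigenvalue of $\beta^THH^T\beta$. Positivity of $\lambda$ is the usual coverage condition for SIR.

Let $\eta$ be a $p\times d$ matrix with orthonormal columns, and let $E_n$ denote the average over a batch of observations. Let $\hat f$ be the least squares fit of $X$ on polynomials in $\eta^TX$ of degree at most $\ell$. Define
$$\hat H(\eta)=P_\eta E_n(Xg^T)+E_n[\{X-\hat f(\eta^TX)\}g^T].$$
The second term is the sample CSS residual of Li and Dong (2009). Rather than minimize its norm, we use it as a correction.

1. With $\nu=\log n/\log p$, set $\ell=\lceil3\nu\rceil$ and $T=\lceil4\nu\rceil$. Divide $n$ independent observations into $T+1$ batches of nearly equal size.
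2. Let $\hat\beta_0$ consist of the $d$ leading left singular vectors of $E_n(Xg^T)$, computed from the first batch.
3. For $t=1,\ldots,T$, let $\hat\beta_t$ consist of the $d$ leading left singular vectors of $\hat H(\hat\beta_{t-1})$, computed from a new batch.

THEOREM 6.1. *Fix $K\ge2$ and $\delta>0$. Let $X$ be isotropic and log-concave, let $d\le h\le p^{1/8}$, and let $p^2\le n\le p^K$. There is a set $\mathcal B$ of uniform measure at least $1-\delta$, depending only on $d$, $\ell$, $\delta$ and the distribution of $X$, with the following property. For every $\beta\in\mathcal B$, every response with $Y\perp\!\!\!\perp X\mid\beta^TX$, and every $g$ as above with $\lambda\ge p^{-1/8}$,*
$$P\Big\{\|P_{\hat\beta_T}-P_\beta\|^2\le C\,\frac{ph}{n\lambda}\Big\}\ge1-\delta,$$
*where $C$ depends only on $K$ and $\delta$.*

The proof is in the Appendix. The estimator uses a bounded number of singular value decompositions and regressions on $O(\sqrt n)$ terms, so it runs in polynomial time. For bounded $d$ and $h$, the rate is the minimax rate for normal predictors [Lin, Li, Huang and Liu (2021)].

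The range $n\ge p^2$ is where the correction matters. For bounded $d$ and $h$, this is where the sampling error $p/n$ of SIR drops below its bias bound $\Delta_{1,1}\lesssim1/p$. The theorem assumes a standardized predictor and covers most, but not all, subspaces. We have not tried to optimize the exponent $1/8$.

## APPENDIX: TWO CALCULATIONS

**A.1. Proof of Lemma 3.3.** Let $X'$ be an independent copy of $X$. Put $x=X/(\operatorname{tr}\Sigma)^{1/2}$ and $x'=X'/(\operatorname{tr}\Sigma)^{1/2}$, and define
$$a=|x|^2-1,\qquad a'=|x'|^2-1,\qquad\rho=x^Tx',\qquad b=|a|+|a'|+|\rho|.$$
By (F1), (F2) and the identity $E\rho^2=\operatorname{tr}\Sigma^2/(\operatorname{tr}\Sigma)^2$, every $L^q$ norm of $b$ is $\lesssim p^{-1/2}$.

The Fourier transform of $F_r-\varphi P_r$ is $E\{X^{\otimes r}R_\xi(W)|\Gamma\}$, where
$$R_\xi(w)=e^{i\xi^Tw}-e^{-|\xi|^2/2}\sum_{|\gamma|<K}\mathrm{He}_\gamma(w)(i\xi)^\gamma/\gamma!.$$
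Its expected squared norm is $E\{(X^TX')^rk_\xi\}$, where
$$k_\xi=E_\Gamma\{R_\xi(\Gamma^TX)\overline{R_\xi(\Gamma^TX')}\}.$$
A normal integral gives
$$E_\Gamma\exp\{it\xi^T\Gamma^TX-it'\xi^T\Gamma^TX'+(t^2+t'^2)|\xi|^2/2\}=\exp\{|\xi|^2(tt'\rho-t^2a/2-t'^2a'/2)\}.$$
Thus $e^{|\xi|^2}k_\xi$ is the sum of those terms on the right whose degree is at least $K$ in both $t$ and $t'$, evaluated at $t=t'=1$. Each such term has total degree at least $K$ in $(a,a',\rho)$. Hence
$$|k_\xi|\le(b|\xi|^2)^Ke^{-(1-b)|\xi|^2}.$$

Fix an integer $m>j+s/2$, and put $J=\int(1+|\xi|^2)^m|k_\xi|\,d\xi$. On $\{b\le1/2\}$ we have $J\lesssim b^K$.

For a bound valid everywhere, expand the product defining $k_\xi$. One term is $\exp(-|\xi|^2|x-x'|^2/2)$, and every other term has a factor $e^{-|\xi|^2/2}$. This gives
$$J\lesssim|x-x'|^{-2m-s}+(1+|x|+|x'|)^{2K}.$$
A regular $\Sigma$ has at least $p/8$ eigenvalues of size at least $1/4$. By (F3), the projection of $X-X'$ onto any fixed number of the corresponding eigenvectors has bounded density. So $EJ^4$ is bounded by a power of $p$. Since $P(b>1/2)$ is smaller than every power of $p$, we obtain $EJ^2\lesssim p^{-K}$.

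Finally, $E(X^TX')^{2r}\lesssim p^4$. By the Cauchy–Schwarz inequality, the expected squared Sobolev $H^m$ norm of $F_r-\varphi P_r$ is $\lesssim p^{2-K/2}$. Fourier inversion bounds the supremum in the lemma by a constant times this squared norm. $\square$

**A.2. Proof of Theorem 6.1.** Constants may depend on $K$ and $\delta$. We may assume that $p$ is large, since otherwise $n$ is bounded.

*The set $\mathcal B$.* Write $\beta=G(G^TG)^{-1/2}$. On $\mathcal G$, contracting a tensor with $\beta$ instead of $G$ changes its norm by at most a constant factor. Theorem 2.1, Lemma 3.2, (7) and Markov's inequality give a set $\mathcal B$ of measure at least $1-\delta$ on which
$$\Delta_{1,1}\lesssim d^2/p,\qquad\Delta_{1,\ell}\lesssim1/n,\qquad\sup_{|v|=1}\|\kappa_3(v,\cdot,\beta)\|^2\lesssim d\log p/p,$$
and
$$\|\kappa_{k+1}(\cdot,\beta^{\otimes k})\|^2+\|\kappa_{k+2}(\cdot,\cdot,\beta^{\otimes k})\|^2+\|\kappa_{k+1}(\beta^{\otimes(k+1)})\|^2\lesssim d^2/p,\qquad2\le k\le2\ell.\tag{10}$$
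The bound on $\Delta_{1,\ell}$ uses $d/p\le p^{-7/8}$ and $\ell\ge3\nu$.

*The population correction.* Let $\Pi_\eta$ be the $L^2$ projection onto polynomials in $\eta^TX$ of degree at most $\ell$. The population version of $\hat H(\eta)$ is $H-N(\eta)$, where $N(\eta)=E\{\Pi_\eta(Q_\eta X)g^T\}$. Conditional independence and $E(gg^T)\le I_h$ give
$$\|H-P_\beta H\|^2\le\Delta_{1,1},\qquad\|H-N(\beta)-P_\beta H\|^2\le\Delta_{1,\ell}.\tag{11}$$

Let $e=\|P_\eta-P_\beta\|$, and choose the basis $\eta$ of its span so that $\|\eta-\beta\|\le e$. Let $S_\eta$ stack the symmetric tensors $(\eta^T)^{\otimes k}A_k(X)/\sqrt{k!}$ for $1\le k\le\ell$. Their coordinates span the centered polynomials in $\eta^TX$ of degree at most $\ell$. Thus
$$N(\eta)=Q_\eta B_\eta V_\eta^{-1}J_\eta,\qquad V_\eta=\operatorname{Var}(S_\eta),\qquad J_\eta=E(S_\eta g^T).$$
The blocks of $B_\eta$ are $\kappa_{k+1}(\cdot,\eta^{\otimes k})/\sqrt{k!}$. We set the block $k=1$ to zero, since $Q_\eta$ annihilates it.

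By Lemma 3.1, the matrices $V_\eta$ and $J_\eta$ are bounded and Lipschitz in $\eta$, both in operator norm. Apply (3) to $\beta^TX$. The partitions into pairs contribute the identity to $V_\beta$, and by (10) all other partitions contribute $o(1)$. Hence $V_\eta\ge I/2$ when $e$ is small.

Let $\xi=d(\log p/p)^{1/2}$. Then $\|B_\beta\|_{\rm op}\lesssim\xi$ by (10). Expand $\eta^{\otimes k}$ about $\beta^{\otimes k}$. The terms linear in $\eta-\beta$ contribute $O(\xi e)$ to $\|B_\eta-B_\beta\|_{\rm op}$, by the definition of $\mathcal B$. The other terms contribute $O(e^2)$, by Lemma 3.1. Since $N(\eta)$ has $h$ columns,
$$\|N(\eta)-N(\beta)\|\lesssim h^{1/2}(\xi+e)e.\tag{12}$$

*Sampling error.* Condition on the earlier batches, so that $\eta$ is fixed. Let $\psi$ be an orthonormal basis of the range of $\Pi_\eta$, and let $D$ be its dimension. Then $D^2\lesssim p^{\ell/4}\le np^{-1/4}$.

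Put $R=X-\Pi_\eta X$ and $g^\circ=g-\Pi_\eta g$. The normal equations give
$$E_n[\{X-\hat f(\eta^TX)\}g^T]=E_n(Rg^{\circ T})-E_n(R\psi^T)\{E_n(\psi\psi^T)\}^{-1}E_n(\psi g^{\circ T}).$$
By (F2), we have $E|R|^4\lesssim p^2$, $E|\psi|^4\lesssim D^2$ and $E|g^\circ|^4\lesssim h^2$. Also $E(R\psi^T)=0$ and $E(\psi g^{\circ T})=0$.

Chebyshev's inequality now shows that, with probability at least $1-\delta/(T+1)$, we have $E_n(\psi\psi^T)\ge I/2$ and
$$\|\hat H(\eta)-H+N(\eta)\|\lesssim(ph/n)^{1/2}+(pD/n)^{1/2}(Dh/n)^{1/2}\lesssim(ph/n)^{1/2}.\tag{13}$$
The same bound holds for $E_n(Xg^T)-H$ in the first batch.

*Iteration.* The matrix $P_\beta H$ has rank $d$ and smallest nonzero singular value $\lambda^{1/2}$. If $\eta$ spans the leading $d$-dimensional left singular space of a matrix $F$, the Eckart–Young theorem gives $\|Q_\eta P_\beta H\|\le2\|F-P_\beta H\|$. Hence
$$\|P_\eta-P_\beta\|\le3\lambda^{-1/2}\|F-P_\beta H\|.$$

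Put $e_t=\|P_{\hat\beta_t}-P_\beta\|$ and $e_*=\{ph/(n\lambda)\}^{1/2}$, so that $e_*\le p^{-3/8}$. By (11)–(13), with probability at least $1-\delta$ we have $e_0\lesssim p^{-5/16}$ and, as long as $e_t$ is small,
$$e_{t+1}\le C(h/\lambda)^{1/2}(\xi+e_t)e_t+Ce_*.$$
Here $(h/\lambda)^{1/2}\le p^{1/8}$ and $\xi\lesssim p^{-5/16}$. Induction gives $e_t\lesssim p^{-5/16}$ and $e_{t+1}\le p^{-1/8}e_t+Ce_*$.

Since $T\ge4\nu$ and $\lambda\le1$, it follows that $e_T\lesssim n^{-1/2}+e_*\lesssim e_*$. $\square$

## REFERENCES

Balasubramanian, K. and Kasiviswanathan, S. (2026). A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.

Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.

Bobkov, S. G., Götze, F. and Sambale, H. (2019). Higher order concentration of measure. *Commun. Contemp. Math.* **21**.

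Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** 233–248.

Chételat, D. and Wells, M. T. (2019). The middle-scale asymptotics of Wishart matrices. *Ann. Statist.* **47** 2639–2670.

Cook, R. D. and Weisberg, S. (1991). Discussion of "Sliced inverse regression for dimension reduction." *J. Amer. Statist. Assoc.* **86** 328–332.

Dong, Y. and Li, B. (2010). Dimension reduction for non-elliptically distributed predictors: Second-order methods. *Biometrika* **97** 279–294.

Eaton, M. L. (1986). A characterization of spherical distributions. *J. Multivariate Anal.* **20** 272–276.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23** 532–569.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* **21** 867–889.

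Hu, X. (2026). The optimal rate in the averaged random-marginal central limit theorem for log-concave measures. arXiv:2608.01081.

Klartag, B. (2007). Power-law estimates for the central limit theorem for convex sets. *J. Funct. Anal.* **245** 284–310.

Klartag, B. (2026). Revisiting the Bobkov–Chistyakov–Götze theorem on approximately Gaussian marginals. arXiv:2610.16740.

Leeb, H. (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. *Ann. Statist.* **41** 464–483.

Li, B. and Dong, Y. (2009). Dimension reduction for nonelliptically distributed predictors. *Ann. Statist.* **37** 1272–1298.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–327.

Lin, Q., Li, X., Huang, D. and Liu, J. S. (2021). On the optimality of sliced inverse regression in high dimensions. *Ann. Statist.* **49** 1–20.

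Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. *J. Amer. Statist. Assoc.* **107** 168–179.

Reeves, G. (2017). Conditional central limit theorems for Gaussian projections. arXiv:1612.09252.

Reeves, G. and Pfister, H. D. (2019). The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inform. Theory* **65** 2252–2283.

Ricard, É. and Xu, Q. (2016). A noncommutative martingale convexity inequality. *Ann. Probab.* **44** 867–882.

Steinberger, L. and Leeb, H. (2018). On conditional moments of high-dimensional random vectors given lower-dimensional projections. *Bernoulli* **24** 565–591.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.
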